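\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hh}{\tfrac12}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\numberwithin{equation}{section}

\begin{document}
\title[The log-derivative of the zeta-function]{A short proof of the Chirre--Gon\c{c}alves bound for the log-derivative of the zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis, we derive the bound of Chirre and Gon\c{c}alves for $|\zeta'/\zeta|$ in the critical strip from one contour integral, with a smaller constant and in a wider range.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\si+it$, let $\Lambda(n)$ be the von Mangoldt function, and consider the meromorphic continuation of
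$$
\frac{\zeta'}{\zeta}(s)=-\sum_{n\geq1}\frac{\Lambda(n)}{n^s}\qquad(\si>1).
$$
We assume the Riemann hypothesis (RH), so the non-trivial zeros of $\zeta(s)$, always counted with multiplicity, are $\rho=\hh+i\ga$ with $\ga$ real. Littlewood showed that $(\zeta'/\zeta)(s)\ll(\log t)^{2-2\si}$ for fixed $\hh<\si<1$ (see \cite[Theorem 14.5]{Tit}), and Chirre and Gon\c{c}alves \cite{CG} found an explicit leading constant. This note gives a short proof of the following stronger form of their theorem. Put
$$
R_\si=-\si^2+3\si-1.
$$

\begin{theorem}\label{thm:main}
Assume RH and fix $c>0$. Then
$$
\bigg|\frac{\zeta'}{\zeta}(\si+it)\bigg|\leq\frac{R_\si}{\si(1-\si)}(\log t)^{2-2\si}+O_c\bigg(\frac{(\log t)^{2-2\si}}{(\si-\hh)(1-\si)\log\log t}\bigg)
$$
whenever
\begin{equation}\label{range}
\frac12+\frac{c}{\log\log t}\leq\si<1\quad\text{and}\quad t\geq3.
\end{equation}
\end{theorem}

This main term was known for the real part of $\zeta'/\zeta$, by work of Carneiro, Chirre and Milinovich \cite[Theorem 2]{CChiM}. The constants obtained in \cite{CG} for the modulus and for the imaginary part are, respectively,
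\begin{align*}
B_\si&=\sqrt{\frac{(3\si^4-17\si^3+19\si^2+4\si-4)R_\si}{\si(2-\si)}},\\
C_\si&=\sqrt{\frac{2(-\si^2+5\si-2)(-\si^2+\si+1)R_\si}{\si(2-\si)}},
\end{align*}
and they satisfy $B_\si^2=R_\si^2+C_\si^2$. For $\hh<\si<1$ we have $-\si^2+5\si-2>R_\si>0$ and $-\si^2+\si+1>\si(2-\si)$. Hence $C_\si>\sqrt2\,R_\si$ and $B_\si>\sqrt3\,R_\si$, and Theorem~\ref{thm:main} contains Theorems 1 and 2 of \cite{CG}, which read as follows.

\begin{corollary}[Chirre--Gon\c{c}alves]\label{cor:CG}
Assume RH, fix $c>0$, and let $\la_0=0.771\ldots$ be the positive root of $2\la\tanh\la=1$. If
\begin{equation}\label{rangeCG}
\frac12+\frac{\la_0+c}{\log\log t}\leq\si\leq1-\frac{c}{\sqrt{\log\log t}}\quad\text{and}\quad t\geq3,
\end{equation}
then
$$
\bigg|\frac{\zeta'}{\zeta}(\si+it)\bigg|\leq\frac{B_\si}{\si(1-\si)}(\log t)^{2-2\si}+O_c\bigg(\frac{(\log t)^{2-2\si}}{(\si-\hh)(1-\si)^2\log\log t}\bigg),
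$$
and $|\im(\zeta'/\zeta)(\si+it)|$ obeys the same bound with $C_\si$ in place of $B_\si$.
\end{corollary}

Chirre and Gon\c{c}alves expected $\la_0$ to be an artefact of their method, and the range \eqref{range} confirms this. Differentiating the identity behind Theorem~\ref{thm:main} gives a second estimate, which is not needed for the results above.

\begin{theorem}\label{thm:der}
Assume RH and fix $c>0$. In the range \eqref{range} we have
$$
\bigg|\bigg(\frac{\zeta'}{\zeta}\bigg)'(\si+it)\bigg|\leq\frac{2R_\si}{\si(1-\si)}(\log t)^{2-2\si}\log\log t+O_c\bigg(\frac{(\log t)^{2-2\si}}{(\si-\hh)(1-\si)}\bigg).
$$
\end{theorem}

This contains \cite[Theorem 3]{CG}, where $\re(\zeta'/\zeta)'$ is bounded from below with the numerator $2R_\si$ and from above with the numerator $2R_\si+4(1-\si)$.

\smallskip

The proof in \cite{CG} constructs bandlimited majorants and minorants, inserts them in the Guinand--Weil formula to bound $\re(\zeta'/\zeta)'$, interpolates with the bounds of Carneiro and Chandee \cite{CC} for $\log|\zeta|$ to reach the imaginary part, and takes the real part from \cite{CChiM}. A more direct route, which also lowers the constant, was found by Chirre, Hagen and Simoni\v{c} \cite{CHS} and worked out for the Selberg class by Paloj\"arvi and Simoni\v{c} \cite{PS}. It starts from Selberg's moment formula, treats the primes by the prime number theorem, and treats the zeros by the Guinand--Weil formula with a bandlimited majorant of the Poisson kernel.

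Our proof uses no bandlimited approximation, no interpolation, no prime number theorem and no earlier conditional bound for $\zeta$. We integrate $\zeta'/\zeta$ against a kernel with one pole at $s$ and one at the mirror image of $s$ in the critical line. The contribution of each zero then has modulus exactly proportional to $\re(s-\rho)^{-1}$. These real parts add up to $\hh\log t+\re(\zeta'/\zeta)(s)+O(1)$, so the triangle inequality bounds $|\zeta'/\zeta|$ by the main term plus a small multiple of itself. The sum over primes is evaluated by the same integral at $t=0$.

The ingredients are not new. Lemma~\ref{lem:explicit} is the explicit formula of Montgomery's pair correlation paper \cite{M}, where it is used with $\si>1$. Absorbing the sum over zeros into the left-hand side is a device of Selberg \cite{S}; see also \cite[Section 13.2]{MV}. The closest precedent is at the edge of the strip. Lamzouri, Li and Soundararajan \cite[Lemmas 2.3 and 2.4, and Section 4]{LLS} use the case $s=1$ of our kernel for Dirichlet $L$-functions, with the same absorption and the same evaluation of the prime sum; see also Ihara, Murty and Shimura \cite{IMS} and, for $s=1+it$, Chirre and Molero \cite{CM}. Our weights on the primes also arise from the Fourier transforms of the extremal functions in \cite[Lemma 9]{CChiM}, which explains why the main terms agree. What we add is the observation that Montgomery's formula, taken inside the strip, bounds the whole modulus with that main term.

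\section{Lemmata}

From now on RH is assumed, $F=\zeta'/\zeta$, and
$$
\hh<\si<1,\qquad s=\si+it,\qquad s^*=1-\si+it,\qquad x>1,\qquad q=x^{1/2-\si}<1.
$$
Implied constants are absolute unless a subscript says otherwise. Define
$$
Z(s)=\sum_\rho\frac{2\si-1}{|s-\rho|^2}\qquad\text{and}\qquad P(s)=\sum_{n\leq x}\frac{\Lambda(n)}{n^s}\bigg(1-\Big(\frac nx\Big)^{2\si-1}\bigg).
$$
By RH we have $s^*-\rho=-\overline{(s-\rho)}$, and therefore
\begin{equation}\label{mirror}
\frac1{s-\rho}-\frac1{s^*-\rho}=2\,\re\frac1{s-\rho}=\frac{2\si-1}{|s-\rho|^2}.
\end{equation}

\begin{lemma}[Sum over zeros]\label{lem:zeros}
For $t\geq3$,
$$
F(s^*)=F(s)-Z(s)+O(1)\qquad\text{and}\qquad Z(s)=\log t+2\,\re F(s)+O(1).
$$
\end{lemma}

\begin{proof}
Hadamard's product gives, for a certain constant $b$ (see \cite[(2.12.7)]{Tit}),
\begin{equation}\label{hadamard}
F(w)=b-\frac1{w-1}-\frac12\,\frac{\Gamma'}{\Gamma}\Big(\frac w2+1\Big)+\sum_\rho\bigg(\frac1{w-\rho}+\frac1\rho\bigg).
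\end{equation}
At $w=s$ and at $w=s^*$, the terms before the sum total $-\hh\log t+O(1)$ by Stirling's formula. In view of \eqref{mirror}, subtracting the two cases gives the first claim. Taking real parts at $w=s$ gives the second, since $\sum_\rho\re(1/\rho)$ converges.
\end{proof}

Our kernel is
$$
K(w)=x^{w-s}\bigg(\frac1{w-s}-\frac1{w-s^*}\bigg)=\frac{(2\si-1)\,x^{w-s}}{(w-s)(w-s^*)}.
$$
By \eqref{mirror} and the trivial bound $|K(-2k)|\leq(2k)^{-2}$, it satisfies
\begin{equation}\label{sizes}
\sum_\rho|K(\rho)|=qZ(s)\qquad\text{and}\qquad\sum_{k\geq1}|K(-2k)|\leq1.
\end{equation}

\begin{lemma}[Montgomery's explicit formula]\label{lem:explicit}
For every real $t$,
\begin{equation}\label{explicit}
F(s)-q^2F(s^*)=-P(s)+K(1)-\sum_\rho K(\rho)-\sum_{k\geq1}K(-2k).
\end{equation}
\end{lemma}

\begin{proof}
Closing the contour to the left if $n\leq x$, and to the right if $n>x$, we find
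$$
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}n^{-w}K(w)\,{\rm d}w=
\begin{cases}n^{-s}\big(1-(n/x)^{2\si-1}\big)&\text{if }n\leq x,\\ 0&\text{if }n>x.\end{cases}
$$
Hence, by absolute convergence,
$$
-P(s)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F(w)K(w)\,{\rm d}w.
$$
Now move the line of integration to $-\infty$. This is allowed because $K(w)\ll_x|w|^{-2}$ for large $|w|$ with $\re w\leq2$, while $F(w)\ll\log^2(2|w|)$ on the lines $\re w=-1,-3,\dots$ and on the half-lines $\im w=\pm T_j$, $\re w\leq2$, for a suitable sequence $T_j\to\infty$ (see \cite[Lemmas 12.2 and 12.4]{MV}). The poles $s$, $s^*$, $1$, $\rho$ and $-2k$ contribute $F(s)$, $-q^2F(s^*)$, $-K(1)$, $K(\rho)$ and $K(-2k)$, respectively.
\end{proof}

\begin{lemma}[Sum over primes]\label{lem:primes}
For every real $t$,
$$
|P(s)|\leq P(\si)\leq\frac{2\si-1}{\si(1-\si)}\,x^{1-\si}+O(1).
$$
\end{lemma}

\begin{proof}
The first inequality holds because the coefficients of $P$ are nonnegative. For the second, put $t=0$ in \eqref{explicit}. By \eqref{sizes} and $Z(\si)\leq\sum_\rho\ga^{-2}\ll1$, we get
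$$
P(\si)=\frac{2\si-1}{\si(1-\si)}\,x^{1-\si}-F(\si)+q^2F(1-\si)+O(1).
$$
The entire function $(u-1)\zeta(u)$ has no zero in $[0,1]$, so $F(u)=(1-u)^{-1}+O(1)$ for $0\leq u<1$. Thus $-F(\si)$ is bounded above and $F(1-\si)$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $t\geq3$ and choose $x=(\log t)^2$, so that
$$
q=(\log t)^{1-2\si}\qquad\text{and}\qquad q\log t=x^{1-\si}=(\log t)^{2-2\si}.
$$
The main term of the theorem is
$$
M=\frac{R_\si}{\si(1-\si)}(\log t)^{2-2\si}=\bigg(\frac{2\si-1}{\si(1-\si)}+1\bigg)(\log t)^{2-2\si}\geq1,
$$
and Lemmas \ref{lem:zeros} and \ref{lem:primes} give
\begin{equation}\label{budget}
P(\si)+qZ(s)\leq M+2q\,\re F(s)+O(1).
\end{equation}
Substitute $F(s^*)=F(s)-Z(s)+O(1)$ in \eqref{explicit}. By \eqref{sizes} and $|K(1)|\leq t^{-2}\log t$, there is a complex number $\theta$ with $|\theta|\leq1$ such that
\begin{equation}\label{key}
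(1-q^2)F(s)=-P(s)+(\theta-q)\,qZ(s)+O(1).
\end{equation}
Take absolute values, divide by $1+q$ and apply \eqref{budget}. This gives
\begin{equation}\label{modulus}
(1-q)|F(s)|\leq M+2q\,\re F(s)+O(1).
\end{equation}

\subsection{The case $q\leq1/4$}
This case covers all of the range \eqref{rangeCG}, where $q\leq e^{-2\la_0}$ and $\la_0>\log2$. By \eqref{modulus} we have $(1-3q)|F(s)|\leq M+O(1)$, and so
\begin{equation}\label{final}
|F(s)|\leq M+O(qM+1).
\end{equation}
Now $M\ll(\log t)^{2-2\si}/(1-\si)$, and the inequality $e^y\geq y$ gives
$$
q\leq\frac1{(2\si-1)\log\log t}\qquad\text{and}\qquad1\leq\frac{(\log t)^{2-2\si}}{(2-2\si)\log\log t}.
$$
Hence, for all $\hh<\si<1$ and $t\geq3$,
\begin{equation}\label{error}
qM+1\ll\frac{(\log t)^{2-2\si}}{(\si-\hh)(1-\si)\log\log t}.
\end{equation}
This proves the theorem in the present case, and with it Corollary~\ref{cor:CG}.

\subsection{The rest of the range}
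Throughout \eqref{range} we have $q\leq e^{-2c}$. Taking real parts in \eqref{key}, and using Lemmas \ref{lem:zeros} and \ref{lem:primes} again, we get
\begin{align*}
(1-q^2)\,\re F(s)&\leq P(\si)+(1-q)\,qZ(s)+O(1)\\
&\leq M+2q(1-q)\,\re F(s)+O(1),
\end{align*}
that is, $(1-q)^2\,\re F(s)\leq M+O(1)$. So $\re F(s)$ is at most $O_c(M)$. Inserting this in \eqref{modulus} yields \eqref{final} with an implied constant depending on $c$, and \eqref{error} completes the proof. \qed

\section{Proof of Theorem \ref{thm:der}}

We differentiate \eqref{explicit} in $t$ with $\si$ and $x$ fixed, and only afterwards choose $x=(\log t)^2$. Clearly $|\partial_tP(s)|\leq P(\si)\log x$. For $t\geq3$, each of the points $w=1,\rho,-2k$ is at distance at least $\si-\hh$ from both $s$ and $s^*$, so
$$
|\partial_tK(w)|=\bigg|\log x-\frac1{w-s}-\frac1{w-s^*}\bigg|\,|K(w)|\leq\bigg(\log x+\frac2{\si-\hh}\bigg)|K(w)|.
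$$
In particular the differentiated series converge locally uniformly in $t$. Next, differentiating \eqref{hadamard} gives $F'(w)=-\sum_\rho(w-\rho)^{-2}+O(1)$ at $w=s$ and at $w=s^*$, whence $F'(s^*)=\overline{F'(s)}+O(1)$. Together with \eqref{sizes}, these facts show that
$$
(1-q^2)|F'(s)|\leq\bigg(2\log\log t+\frac2{\si-\hh}\bigg)\big(P(\si)+qZ(s)+O(1)\big).
$$
In the range \eqref{range} we have $(1-q^2)^{-1}=1+O_c(q)$, and the last factor is at most $M+O_c(qM+1)$ by \eqref{budget} and \eqref{final}. Since $qM+1\leq2M$, it follows that
$$
|F'(s)|\leq2M\log\log t+O_c\bigg((qM+1)\log\log t+\frac M{\si-\hh}\bigg).
$$
By \eqref{error} and $M\ll(\log t)^{2-2\si}/(1-\si)$, the error term has the stated size. \qed

\end{document}
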